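\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{\bf A Short Proof for Space-Aware Reconfiguration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the \emph{space-aware reconfiguration} of $n$ unit discs in the plane. Each disc travels once, along a segment, and the target configuration may first be translated rigidly to make this possible. For labeled discs, Halperin, van Kreveld, Miglioli-Levy and Sharir showed that the set of valid translations has a representation of size $O(n^4)$. They also showed that $O(n^6)$ time suffices to compute this set and to find in it a translation that is shortest, or that minimizes the bounding rectangle or the enclosing disc of the two configurations.

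We give a short proof of this result that needs no general position assumption. One minimization lemma handles all three criteria, with no case analysis for the enclosing disc. It also lowers the cost of the optimization phase for that criterion from $O(n^5\log n)$ to $O(n^4\log n)$, answering a question of those authors. For unlabeled discs, we derive from a single inequality their theorem that almost every direction contains a valid translation, and their bounds on its length.

\medskip\noindent\textbf{Keywords:} Disc reconfiguration, Motion planning, Farthest-point Voronoi diagram
\end{abstract}

\section{Introduction}

Suppose that $n$ equal coins lie on a table and must be slid, one at a time and without collisions, into a prescribed pattern. Such \emph{reconfiguration} problems model tasks in packaging and assembly, and most studies of them count the moves. Halperin, van Kreveld, Miglioli-Levy and Sharir~\cite{HKMS} instead allow one straight move per coin, let the pattern be placed anywhere, and ask how much of the table is needed.

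Formally, a \emph{configuration} is a set of $n\ge2$ points in the plane with pairwise distances at least $2$, regarded as centers of open unit discs. We are given a start configuration $S=\{s_1,\dots,s_n\}$ and a target configuration $T=\{t_1,\dots,t_n\}$. For $v\in\R^2$, an \emph{itinerary} moves the discs from $S$ to $T+v$ one after another, each along a single segment. In the \emph{labeled} version the disc at $s_i$ must go to $t_i+v$. In the \emph{unlabeled} version any bijection may be used. The translation $v$ is \emph{valid} if some itinerary is collision-free; touching is allowed.

We seek a valid $v$ that minimizes (i)~its length, (ii)~the area of the axis-aligned bounding rectangle of the unit discs centered at $S\cup(T+v)$, or (iii)~the area of their smallest enclosing disc. Running times refer to the usual real RAM, in which roots of constant-degree polynomials are computed and compared in constant time.

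\paragraph{Contribution.}
We reprove the main result of~\cite{HKMS} (Theorems 3.5 and 4.1--4.3 there).\footnote{Theorem numbers and comparisons refer to the arXiv version of~\cite{HKMS}.} In Section~\ref{sec:plane} we compute, in $O(n^6)$ time, a representation of size $O(n^4)$ of the set of valid translations in the labeled version. Four sign conditions replace the geometric analysis of the forbidden regions, and degenerate inputs need no separate treatment.

The main simplification is in Section~\ref{sec:opt}, where we solve (i) and (ii) in $O(n^2\log n)$ further time, and (iii) in $O(n^4\log n)$ further time. The original proof for (iii) has three cases, according to which points lie on the optimal circle. Each case has its own algorithm, and one of them needs a perturbation argument and envelopes of algebraic functions. We observe instead that the radius of the enclosing disc is the \emph{minimum} of $O(n^2)$ convex functions of $v$, each of constant complexity. These can be minimized separately, by the same routine that solves (i) and (ii). A nearly quartic bound for this phase was posed as an open problem in~\cite[Section 4.3]{HKMS}.

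In Section~\ref{sec:unlabeled} we reprove the existence theorem for the unlabeled version and the two bounds on the space it uses (Theorems 5.1, 6.2 and 6.5 of~\cite{HKMS}). No result of~\cite{HKMS} is assumed anywhere. We rely on three textbook facts, each stated where it is used.

\section{Related Work}

Abellanas et al.~\cite{coins} introduced the reconfiguration of discs by straight moves. They showed that, for fixed labeled targets, one move per disc suffices exactly when a precedence graph is acyclic. Dumitrescu and Jiang~\cite{DJ} proved that minimizing the number of moves is NP-hard. For more recent work on models with few moves per object, see~\cite{GHN,squares}.

The only previous proof of the results above that we know of is that of Halperin et al.~\cite{HKMS}, and we keep several of their ideas. These are testing acyclicity in each cell of an arrangement in the translation plane, searching for valid points along the curves of that arrangement, and matching unlabeled discs by sorting them in the direction of translation. Orders that separate convex objects by translations in a common direction were studied earlier by Guibas and Yao~\cite{GY}.

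The use of farthest-point Voronoi diagrams for enclosing discs goes back to Shamos and Hoey~\cite{SH}; Buchin et al.~\cite{BKS} recently used them to simplify enclosing-disc range queries. Closest to our argument is~\cite[Section 6.2]{HKMS}, where the center is located in the diagrams of both $S$ and $T+v$, in the special case of a diametral disc and translations along a line. We apply this idea to an arbitrary center and to pieces of constant size, which is what removes the cases.

\section{Labeled Version: The Translation Plane}\label{sec:plane}

In this section we express validity by polynomial inequalities, and then use them to compute the set $Q$ of all valid translations.

\subsection{Blocking}

Say that a point $p$ \emph{blocks} a vector $x$ if $|\theta x-p|<2$ for some $\theta\in[0,1]$. Let $x_i=t_i+v-s_i$ be the displacement of disc $i$. If disc $i$ moves before disc $j$, then $i$ must avoid a disc at $s_j$, and $j$ must avoid a disc at $t_i+v$. The path of $i$ consists of the points $s_i+\theta x_i$, and that of $j$ of the points $t_j+v-\theta x_j$. So these two discs collide if and only if
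\begin{equation}\label{eq:pair}
s_j-s_i \text{ blocks } x_i\qquad\text{or}\qquad t_j-t_i\text{ blocks } x_j .
\end{equation}
Following~\cite{coins}, let $G_v$ be the digraph on $\{1,\dots,n\}$ with an edge $j\to i$ whenever $i\neq j$ and \eqref{eq:pair} holds. The collision-free orders are exactly the topological orders of $G_v$. Hence we can test a given $v$, and find an itinerary if there is one, in $O(n^2)$ time. Since blocking is an open condition, each of the $n!$ orders is collision-free for a closed set of translations. Therefore $Q$ is closed.

Let $|p|\ge2$. The point of the segment $[0,x]$ nearest to $p$ is an endpoint, unless $0<\ip px<|x|^2$, in which case its distance from $p$ is $|\det(p,x)|/|x|$. The endpoint $0$ is at distance at least $2$ from $p$. Thus $p$ blocks $x$ if and only if
\begin{equation}\label{eq:signs}
|x-p|^2<4\qquad\text{or}\qquad
\bigl(\,0<\ip px<|x|^2\ \text{ and }\ \det(p,x)^2<4|x|^2\,\bigr).
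\end{equation}
This depends only on the signs of four polynomials in $x$. Their zero sets are, in order, a circle, a line, a circle, and the one or two lines through $0$ at distance $2$ from $p$.

\subsection{Computing the Valid Translations}

The \emph{cells} of an arrangement of curves are its vertices, its open edges and its open faces. Each cell is connected, and is either contained in or disjoint from each curve.

\begin{fact}[see \cite{HS}]\label{fact:arr}
The arrangement of $N$ distinct lines and circles has $O(N^2)$ cells. A plane sweep constructs it in $O(N^2\log N)$ time, with a point in each cell and the order of the vertices along each curve.
\end{fact}

\begin{theorem}\label{thm:Q}
The set $Q$ is a union of cells of the arrangement of a family $\Gamma$ of $O(n^2)$ lines and circles. The arrangement has $O(n^4)$ cells, and $G_v$ is constant on each of them. In $O(n^6)$ time we can compute the cells that form $Q$, an itinerary for each, and, for every $\gamma\in\Gamma$, the sorted list of the $O(n^2)$ components of $Q\cap\gamma$.
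\end{theorem}

\begin{proof}
Apply \eqref{eq:signs} to the $2n(n-1)$ conditions in \eqref{eq:pair}. Each $x_i$ is $v$ plus a constant vector, so $G_v$ is determined by the signs of $O(n^2)$ polynomials in $v$ whose zero sets consist of lines and circles. Let $\Gamma$ be the set of these curves. On a cell of their arrangement, each polynomial vanishes everywhere or nowhere, and so has constant sign. Hence $G_v$ is constant on the cell.

Construct the arrangement and test one point of each cell, in $O(n^4)\cdot O(n^2)$ time. To obtain the lists, walk along each curve and merge consecutive valid cells.
\end{proof}

\section{Labeled Version: Optimization}\label{sec:opt}

We now assume that the output of Theorem~\ref{thm:Q} is available and that $Q\ne\emptyset$. We first show how to minimize a simple function over $Q$, and then reduce the three criteria to this task.

\subsection{Minimizing a Tame Function}

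A function $g:\R^2\to[0,\infty]$ has \emph{constant complexity} if the relation $g(v)\le\rho$ is expressed by a formula with a constant number of real variables, quantifiers, and polynomial inequalities of constant degree. The coefficients may depend on the input. The following is a standard consequence of quantifier elimination and cylindrical algebraic decomposition.

\begin{fact}[see \cite{BPR}]\label{fact:alg}
If $g$ has constant complexity, then in $O(1)$ time one can evaluate $g$ at a point, find a global minimizer if one exists, and cut a given line or circle at $O(1)$ points so that $g$ is weakly monotone on each remaining open arc.
\end{fact}

Call $g$ \emph{tame} if it has constant complexity and each nonempty set $\{g\le\rho\}$, for $\rho\in\R$, is compact and connected. By compactness, a tame function attains its minimum on every nonempty closed set.

\begin{lemma}\label{lem:min}
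A tame function $g$ can be minimized over $Q$ in $O(n^2\log n)$ time.
\end{lemma}

\begin{proof}
Find a global minimizer $v_0$ of $g$ and test it. If it is valid, return it. Otherwise, cut each $\gamma\in\Gamma$ as in Fact~\ref{fact:alg}, using at least one cut point. From each cut point, and in each of the two directions along $\gamma$, find by binary search the first point of $Q$, if there is one; this may be the cut point itself. Return the best of these $O(n^2)$ candidates. The time bound is immediate.

For correctness when $v_0\notin Q$, let $\rho=\min_Q g$. If $\rho=\infty$, any point of $Q$ will do, so let $\rho$ be finite and put $K=\{g\le\rho\}$. We need a candidate in $K$. The connected set $K$ meets $Q$ and contains $v_0\notin Q$, so it contains a boundary point $w$ of $Q$. Then $w\in Q$, because $Q$ is closed, and $w$ lies on some $\gamma\in\Gamma$, because each open face is inside or outside $Q$.

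If $w$ is a cut point of $\gamma$, it is a candidate. If not, walk from $w$ along its arc in a direction in which $g$ does not increase. The walk stays in the compact set $K$, so it ends at a cut point $a\in K$. The first point of $Q$ on the way back from $a$ to $w$ is a candidate in $K$.
\end{proof}

\subsection{Minimizing the Length and the Bounding Rectangle}

\begin{theorem}\label{thm:easy}
Given the output of Theorem~\ref{thm:Q}, a valid translation that is optimal for criterion \textup{(i)}, or for criterion \textup{(ii)}, can be found in $O(n^2\log n)$ time.
\end{theorem}

\begin{proof}
The function $|v|$ is tame. For (ii), let the bounding rectangles of the start and target discs have dimensions $a\times b$ and $a'\times b'$, and let $z=(z_1,z_2)$ be the translation that makes them concentric. The area at $v=(v_1,v_2)$ is
\[
\max\Bigl\{a,\,a',\,\tfrac{a+a'}2+|v_1-z_1|\Bigr\}\cdot
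\max\Bigl\{b,\,b',\,\tfrac{b+b'}2+|v_2-z_2|\Bigr\}.
\]
This function is continuous, tends to infinity with $|v|$, and is nondecreasing along every ray from $z$. Its sublevel sets are therefore compact and star-shaped, so it too is tame. Apply Lemma~\ref{lem:min}.
\end{proof}

\subsection{Minimizing the Enclosing Disc}

Let $r(P)$ be the radius of the smallest closed disc containing a point set $P$. Enclosing the unit discs centered at $P$ adds $1$ to this radius, so criterion (iii) asks us to minimize $r(S\cup(T+v))$.

\begin{fact}[\cite{SH}; see {\cite[Section 7.4]{BCKO}}]\label{fact:fvd}
The farthest-point Voronoi diagram of $n$ points divides the plane into closed convex polygonal regions, on each of which one of the points is farthest. It has $O(n)$ edges and can be computed in $O(n\log n)$ time.
\end{fact}

\begin{theorem}\label{thm:sed}
Given the output of Theorem~\ref{thm:Q}, a valid translation that is optimal for criterion \textup{(iii)} can be found in $O(n^4\log n)$ time.
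\end{theorem}

\begin{proof}
Cut each region of the diagram of $S$ by vertical lines through its own vertices. This covers the plane by $O(n)$ pieces $\sigma$, each an intersection of at most four closed halfplanes, and each with a point $s_\sigma\in S$ that is farthest from all points of $\sigma$. Define pieces $\tau$ and points $t_\tau$ for $T$ in the same way.

If $c\in\sigma$ and $c-v\in\tau$, then the smallest disc centered at $c$ that contains $S\cup(T+v)$ has radius $\max\{|c-s_\sigma|,\,|c-v-t_\tau|\}$. Every center $c$ satisfies these two conditions for some pair $(\sigma,\tau)$. Hence
\[
r(S\cup(T+v))=\min_{\sigma,\tau}\,g_{\sigma\tau}(v),
\quad\text{where}\quad
g_{\sigma\tau}(v)=\min_{c\,\in\,\sigma\cap(\tau+v)}\max\{|c-s_\sigma|,\,|c-v-t_\tau|\},
\]
and a minimum over the empty set is $\infty$. The set $\{g_{\sigma\tau}\le\rho\}$ equals
\[
\bigl\{\,c-c' \;:\; c\in\sigma,\ |c-s_\sigma|\le\rho,\quad c'\in\tau,\ |c'-t_\tau|\le\rho\,\bigr\}.
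\]
This description has constant size, and it shows that the set is a Minkowski sum of two compact convex sets, hence compact and convex. So $g_{\sigma\tau}$ is tame. Minimize each of the $O(n^2)$ functions $g_{\sigma\tau}$ over $Q$ by Lemma~\ref{lem:min}, and return the translation that gives the smallest value.
\end{proof}

Together, Theorems~\ref{thm:Q}, \ref{thm:easy} and~\ref{thm:sed} solve all three labeled problems in $O(n^6)$ time.

\section{Unlabeled Version: Existence and Space Bounds}\label{sec:unlabeled}

Let $\Delta$ be the set of differences of two distinct points of $S$, or of two distinct points of $T$. For a unit vector $u$ and $p\in\Delta$, put
\[
\alpha_p=\frac{|\ip pu|}{|p|},\qquad
\beta_p=\sqrt{1-\frac4{|p|^2}},\qquad
\eta(u)=\min_{p\in\Delta}\,(\alpha_p+\beta_p).
\]
Then $\eta(u)=0$ only if two start discs or two target discs touch and $u$ is parallel to their common tangent at the point of contact. These finitely many directions are the ones excluded in~\cite{HKMS}. Let $R=\max\{|t-s| : s\in S,\ t\in T\}$.

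\begin{theorem}\label{thm:unlabeled}
If $\eta(u)>0$, then $\lambda u$ is a valid translation in the unlabeled version for every $\lambda\ge 2R/\eta(u)$.
\end{theorem}

\begin{proof}
Number the points of $S$, and those of $T$, in nonincreasing order of their inner products with $u$, breaking ties arbitrarily. Move $s_i$ to $t_i+\lambda u$ for $i=1,\dots,n$. Suppose that there is a collision. By \eqref{eq:pair}, some $p\in\Delta$ with $\ip pu\le0$ blocks some $x=\lambda u+t_k-s_k$. So $|\theta x-p|^2<4$ for some $\theta$, which is positive because $|p|\ge2$. By the AM--GM inequality,
\[
2\theta\ip px>\theta^2|x|^2+\bigl(|p|^2-4\bigr)\ge2\theta\,|x|\,|p|\,\beta_p .
\]
Therefore
\[
R-\lambda\alpha_p\ \ge\ \frac{\ip px}{|p|}\ >\ |x|\,\beta_p\ \ge\ (\lambda-R)\,\beta_p .
\]
This gives $\lambda(\alpha_p+\beta_p)<R(1+\beta_p)\le2R$, contrary to the choice of $\lambda$.
\end{proof}

The threshold and the itinerary can be computed in $O(n^2)$ time. The space bounds follow by estimating $\eta$.

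\begin{corollary}
Suppose that the smallest enclosing discs of $S$ and $T$ are concentric, and put $L=r(S)+r(T)$.
\begin{enumerate}
\item[\textup{(a)}] There is a valid translation of length $30nL$.
\item[\textup{(b)}] If $|p|\ge2+\varepsilon$ for all $p\in\Delta$, where $0<\varepsilon\le1$, then every direction contains a valid translation of length $3L/\sqrt\varepsilon$.
\end{enumerate}
In both cases $r(S\cup(T+v))\le L+|v|$.
\end{corollary}

\begin{proof}
We have $R\le L$. If $|p|\ge2+\varepsilon$ with $0<\varepsilon\le1$, then $\beta_p^2\ge\varepsilon(4+\varepsilon)/(2+\varepsilon)^2\ge4\varepsilon/9$. This proves (b).

For (a), the same estimate gives $\beta_p\ge2/3$ when $|p|\ge3$. A disc of radius $4$ contains at most $16$ disjoint unit discs, so each point has at most $15$ others of its configuration within distance $3$. Up to sign, there are thus at most $15n$ vectors $p\in\Delta$ with $|p|<3$. Choose $u$ at an angle of at least $\pi/(30n)$ from each line $p^\perp$ that they define. For these vectors $\alpha_p\ge\sin(\pi/(30n))\ge1/(15n)$, so $\eta(u)\ge1/(15n)$.

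Finally, the disc of radius $L+|v|$ about the common center contains $S\cup(T+v)$.
\end{proof}

\section{Conclusion}

The labeled problem comes down to one arrangement of lines and circles and one minimization routine. The unlabeled existence theorem, with its space bounds, comes down to one inequality. The optimization phase now takes $O(n^4\log n)$ time for every criterion. We have not improved the overall $O(n^6)$ bound, which is spent on testing each cell for acyclicity from scratch. It would be interesting to find an equally simple way to share this work among neighboring cells.

\end{document}
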